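# Hardy potentials with boundary poles on Lipschitz domains: representation without coercivity and a sharp criterion for the singular kernel

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with $0\in\partial\Omega$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$, $D=\operatorname{diam}\Omega$ and $L_\mu=-\Delta+\mu|x|^{-2}$. For $\mu\ge -N^2/4$ set
$$\nu=\sqrt{\mu+N^2/4},\qquad \alpha_\pm=1-\tfrac N2\pm\nu,\qquad \ell(r)=\begin{cases}1,&\nu>0,\\ \log(1/r),&\nu=0.\end{cases}$$

### Known results

Chen and Véron [CV] treat $C^2$ domains contained in $\mathbb R^N_+$. They solve the Dirichlet problem with measure data and represent every positive solution by a boundary measure. They also construct a singular kernel with
$$\phi(x)=d(x)|x|^{\alpha_--1}\ell(|x|)(1+o(1))\qquad(x\to0).\tag{1}$$

The strongest related results that I know are these.

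- Barbatis, Gkikas and Tertikas [BGT] prove the representation, well-posedness, and two-sided Green and Martin kernel estimates on all $C^2$ domains, for $N\ge3$, when the first eigenvalue is positive. They allow $\mu=-N^2/4$.
- On Lipschitz domains, the representation is due to Ancona [An], and the kernel estimates ($N\ge3$) to Marcus [M1, M2]. These results need *weak coercivity*: the quadratic form must dominate $\varepsilon\int\varphi^2/d^2$. For $L_\mu$ this excludes the best Hardy constant.
- Pinchover [P] proves Liouville theorems and studies quotients of positive solutions at an isolated Fuchsian singularity.
- For $\mu=0$, the sharp boundary condition for half-space behaviour is Burdzy's theorem [Bu, Ga]. Asymptotic formulas beyond that condition are due to Kozlov and Maz'ya [KM].

The results in the first two items also cover potentials singular on larger sets, such as submanifolds, which are not considered here.

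We remove smoothness and coercivity simultaneously. We then determine how flat the boundary must be for (1) to persist. At $\mu=-N^2/4$ the answer is not the Dini condition.

### New results

From now on $\Omega$ is a bounded Lipschitz domain. Let $F\subset\partial\Omega$ be a nonempty compact set with the following property.

**(S)** There is $c_0\in(0,1)$ such that for all $\xi\in\partial\Omega$ and $0<r\le D$ there is an open set $U=U(\xi,r)$ with $\xi\in U\subset B(\xi,r)$ and $\operatorname{dist}(\partial U,F\cup\{\xi\})\ge c_0r$.

Every finite set satisfies (S), with $U$ a suitable ball. So does a bi-Lipschitz copy of the middle-thirds Cantor set.

Let $L=-\Delta+V$, where $V$ is real and measurable and $|V|\le A\operatorname{dist}(\cdot,F)^{-2}$. We assume only that $L$ is *subcritical*, meaning that it has a minimal positive Green function $G$. Otherwise $L$ has at most one positive solution up to a factor (see [Mu, §1]), and there is nothing to represent.

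Fix $0\le f\in C_c^\infty(\Omega)$ with $\int f=1$, and put $\gamma=Gf$. There is $c_1>0$ such that for $x\in\overline\Omega$ and $0<r\le2D$ some $x_r\in\Omega$ satisfies $|x_r-x|\le r$ and $d(x_r)\ge c_1r$. For definiteness, choose such a point maximizing $\gamma$. Define
$$R(x,r)=\int_r^{2D}\frac{ds}{s^{N-1}\gamma(x_s)^2}.$$

**Theorem 1.**

(a) For all distinct $x,y\in\Omega$,
$$G(x,y)\asymp\gamma(x)\gamma(y)R(x,|x-y|).$$

(b) For every $\xi\in\partial\Omega$ the limit $K(x,\xi)=\lim_{y\to\xi}G(x,y)/\gamma(y)$ exists, and
$$K(x,\xi)\asymp\gamma(x)R(\xi,|x-\xi|),\qquad R(\xi,0+)=\infty .$$
The Martin compactification is $\overline\Omega$, and every boundary point is minimal. Thus every nonnegative solution is $K\lambda:=\int K(\cdot,\xi)\,d\lambda(\xi)$ for a unique finite measure $\lambda\ge0$ on $\partial\Omega$.

A nonnegative operator on a domain is subcritical on any subdomain that omits a ball. Hence Theorem 1 applies to $L_\mu$ for all $\mu\ge-N^2/4$ on every bounded Lipschitz $\Omega\subset\mathbb R^N_+$.

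It also applies to every bounded convex domain at the best constant $\mu=-(N-2)^2/4-\lambda_1(\Sigma)$, where $\Sigma$ is the spherical section of the tangent cone at $0$. There weak coercivity fails by scaling. A cube with the pole at a vertex is thus covered here, but not by [CV, BGT, An, M1].

For the finer results we use the following setting.

**(H)** $L=L_\mu$ is subcritical and $\mu\ge-N^2/4$. Near $0$, $\Omega=\{x_N>\theta(x')\}$, with $\theta$ Lipschitz and $\theta(0)=0$.

**Theorem 2.** Let $\tau$ be a signed Radon measure on $\Omega$ with $\int\gamma\,d|\tau|<\infty$. Let $\lambda$ be a finite signed measure on $\partial\Omega$, which may charge $F$.

(a) For bounded $g$ with compact support in $\Omega$, put $\zeta=Gg$. Then $\zeta/\gamma\in C(\overline\Omega)$. The function $u=G\tau+K\lambda$ is the unique $u\in L^1_{loc}(\Omega)$ such that, for all these $\zeta$,
$$\int_\Omega uL\zeta\,dx=\int_\Omega\zeta\,d\tau+\int_{\partial\Omega}\frac\zeta\gamma\,d\lambda .\tag{2}$$

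(b) Assume (H) and $\theta(x')=o(|x'|)$, and let $0\le\beta<2$. Then
$$\int_\Omega|u|\gamma d^{-\beta}dx\le C\Big(\int\gamma\,d|\tau|+\|\lambda\|\Big).$$
Moreover, $\zeta/\gamma\in C(\overline\Omega)$ and (2) hold whenever $|g|\le C\gamma d^{-\beta}$.

The case $\beta=1$ is the weighted formulation of [CV, Theorem D], with $\gamma$ in place of the first eigenfunction.

For a small $r_1>0$ define
$$I^\pm=\int_{|x'|<r_1}\frac{\theta^\pm(x')}{|x'|^N}\,\ell(|x'|)\,dx'.$$
A *local solution* is a positive solution in some $\Omega\cap B(0,r)$ that vanishes continuously on $(\partial\Omega\cap B(0,r))\setminus\{0\}$.

**Theorem 3.** Assume (H) and $\min(I^+,I^-)<\infty$. (The latter is automatic if $\Omega\subset\mathbb R^N_+$.) Then
$$K(x,0)=c\,|x|^{\alpha_-}\ell(|x|)\Big(\frac{x_N^+}{|x|}+o(1)\Big)\qquad(\Omega\ni x\to0)\tag{3}$$
holds for some $c>0$ **if and only if** $I^++I^-<\infty$.

In that case $\gamma(x)=c'|x|^{\alpha_+}(x_N^+/|x|+o(1))$ with $c'>0$, and every local solution has one of these two behaviours.

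Formula (3) is the form of (1) suited to rough boundaries. When $\theta=o(|x'|)$, (1) implies (3).

The last theorem describes what replaces (3) when the integrals diverge. Put $a=|S^{N-1}|/(2N)$ and
$$b^\pm(t)=\frac1a\int_{S^{N-2}}e^t\theta^\pm(e^{-t}\omega)\,d\omega ,$$
with counting measure on $S^0$.

**Theorem 4.** Assume (H) and $\nabla\theta(x')\to0$ as $x'\to0$. Write $t=\log(1/|x|)$ and fix a large $T$. Then $K(x,0)$ and $\gamma(x)$ have the form
$$|x|^{1-N/2}X(t)\big(x_N^+/|x|+o(1)\big),$$
with $X=X_K$ and $X=X_\gamma$ as follows.

(a) If $\nu>0$, each of $\log X_K(t)$ and $-\log X_\gamma(t)$ equals
$$\nu t+\frac1{2\nu}\int_T^t(b^+-b^-)+o\Big(\int_T^t(b^++b^-)\Big)+O(1).$$

(b) If $\nu=0$, $b^\pm=O(t^{-2})$ and $t^2(b^+-b^-)\to k$, then $k\ge-1/4$ and
$$X_K=t^{\frac12+\sqrt{\frac14+k}+o(1)},\qquad X_\gamma=t^{\frac12-\sqrt{\frac14+k}+o(1)}.$$

**Example.** Take a bounded convex domain with $\theta=c|x'|(\log(1/|x'|))^{-p}$ near $0$, where $c>0$ and $1<p\le2$. Its boundary is $C^{1,\mathrm{Dini}}$ near $0$. Formula (3) holds for every $\mu>-N^2/4$, but (1) and (3) fail at $\mu=-N^2/4$. For $p=2$, the logarithm acquires the exponent $\frac12+\sqrt{\frac14+c|S^{N-2}|/a}+o(1)$.

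## 2. Preliminaries

We use three groups of standard facts.

**Harnack chains.** For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Two points of $\Omega$ with $d\ge\varepsilon r$ and mutual distance at most $r/\varepsilon$ are joined by a curve of length at most $r/\varepsilon'$ on which $d\ge\varepsilon'r$.

Since $|V|\le Ad^{-2}$, Harnack's inequality holds uniformly along such curves. It also holds for $\gamma$, which is positive, continuous, and a solution off a compact set. Hence $\gamma(x_r)\asymp\gamma(y_s)$ and $R(x,r)\asymp R(y,s)$ whenever $r,s\le D$, $r\asymp s$ and $|x-y|\le Cr$. Also $\gamma(x_r)\asymp\gamma(x)$ for $r\le Cd(x)$.

**Local estimates.** Extend $V$ by zero. On a ball of radius $r$ where $r^2|V|$ is small, there is a solution $h$ with $1/2\le h\le2$. Then $Lu=0$ becomes $\operatorname{div}(h^2\nabla(u/h))=0$. So the De Giorgi–Moser estimates apply. By [LSW], the Green function of such a ball in $\Omega$ is comparable to that of $-\Delta$ on smaller concentric balls.

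The Carleson estimate and boundary Harnack principle of [CFMS] give the following, for a large constant $M_0$. (For $N=2$, add a dummy variable.) Let $z\in\partial\Omega$, and let $r$ be small with $\operatorname{dist}(z,F)\ge2M_0r$. If $u,v$ are positive solutions in $\Omega\cap B(z,M_0r)$ vanishing continuously on $\partial\Omega\cap B(z,M_0r)$, then
$$u\le Cu(z_r),\qquad u/v\asymp u(z_r)/v(z_r)\qquad\text{in }\Omega\cap B(z,r).\tag{4}$$

**Subcriticality** (see [Mu, §1]). Let $\Omega_n\Subset\Omega$ be a smooth exhaustion, with $\operatorname{supp}f\subset\Omega_1$. The form $Q(\varphi)=\int(|\nabla\varphi|^2+V\varphi^2)$ is coercive on $H^1_0(\Omega_n)$, and the maximum principle holds on open subsets of $\Omega_n$. The Green functions $G_n$ increase to $G$, so $\gamma_n:=G_nf\uparrow\gamma$. Integration by parts gives
$$Q(\gamma g)=\int\gamma^2|\nabla g|^2+\int f\gamma g^2\tag{5}$$
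for $g\in H^1$ with compact support in $\Omega$. With $\gamma_n$ in place of $\gamma$, (5) holds for every Lipschitz $g$.

**Lemma 1.**

(a) $G(\cdot,y)/\gamma$ is bounded outside each neighbourhood of $y$, and $\gamma$ vanishes continuously on $\partial\Omega\setminus F$.

(b) Let $u,v\ge0$ be solutions in an open set $O\subset\Omega$, continuous on $\overline O\cap\Omega$. If $u\le C\gamma$ in $O$ and $u\le v$ on $\partial O\cap\Omega$, then $u\le v$ in $O$. In particular, no positive solution in $\Omega$ is bounded by a multiple of $\gamma$.

*Proof.* (a) For the first claim, compare $G_n(\cdot,y)$ with $C\gamma$ outside a small ball about $y$.

For the second, Harnack chains give $\gamma\le Cd^{-m}$ for some $m$. So $\gamma^p\in L^1(\Omega)$ for small $p>0$. Near $z\in\partial\Omega\setminus F$, the zero extensions of the $\gamma_n$ are subsolutions. Moser's bound, valid for every $p>0$, and Caccioppoli's inequality bound them in $L^\infty\cap H^1$ near $z$. Thus $\gamma$ is an $H^1$ solution with zero trace near $z$, and so vanishes continuously there.

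(b) The maximum principle gives $u\le v+C(\gamma-\gamma_n)$ in $O\cap\Omega_n$. Let $n\to\infty$. ∎

The next lemma compares solutions on shells that avoid the poles. For a single pole this idea is used in [P].

**Lemma 2.** There are $M\ge4/c_0$ and $r_0>0$ such that the following holds. Let $\xi\in\partial\Omega$, $r\le r_0$, and let $U$ be as in (S). Put $\mathcal A=\{r/M<|x-\xi|<Mr\}$. If $u,v$ are positive solutions in $\Omega\cap\mathcal A$ vanishing continuously on $(\mathcal A\cap\partial\Omega)\setminus F$, then
$$u\le Cu(\xi_r),\qquad u/v\asymp u(\xi_r)/v(\xi_r)$$
on $S=\{x\in\Omega:\operatorname{dist}(x,\partial U)\le c_0r/2\}$.

*Proof.* Points of $S$ lie in $B(\xi,2r)$, at distance at least $c_0r/2$ from $F\cup\{\xi\}$. Fix a small $\varepsilon$. If $x\in S$ and $d(x)<\varepsilon r$, apply (4) at a nearest boundary point $z$ with radius $\varepsilon r$. This replaces $x$ by $z_{\varepsilon r}$.

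It remains to treat points of $\Omega\cap B(\xi,3r)$ with $d\ge c_1\varepsilon r$. These are joined to $\xi_r$ by curves of length at most $r/\varepsilon'$ on which $d\ge\varepsilon'r$. Such curves lie well inside $\mathcal A$ if $M$ is large, and Harnack's inequality concludes the proof. ∎

We decrease $r_0$ so that $Mr_0<\operatorname{dist}(\operatorname{supp}f,\partial\Omega)$.

## 3. Proof of Theorem 1

**Step 1: the energy of a Whitney ball.** Let $B=B(x,\varrho)$, where $\varrho=\varepsilon_0d(x)$ and $\varepsilon_0\le1/8$ is so small that the local estimates apply on $4B$. Write $\varphi_B$ for the mean of $\varphi$ over $B$. The variational characterization of $G_n$ gives
$$E(x):=|B|^{-2}\int_B\int_BG=\sup_\varphi\frac{(\varphi_B)^2}{Q(\varphi)},$$
where $\varphi\not\equiv0$ runs over nonnegative $H^1$ functions with compact support in $\Omega$. We claim that
$$E(x)\asymp\gamma(x)^2R(x,d(x)).\tag{6}$$
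The argument is the rule for resistances in series.

*Upper bound.* Write $\varphi=\gamma g$. Let $r_j=2^jd(x)$ for $0\le j\le J$, where $D/2<r_J\le D$. Put $B_0=B$ and $B_j=B(x_{r_j},c_1r_j/2)$ for $j\ge1$.

Join $B_j$ to $B_{j+1}$ by a chain of boundedly many balls of radius $\asymp r_j$. On its union $T_j$ we have $d\asymp r_j$ and $\gamma\asymp\gamma(x_{r_j})$. In particular the $T_j$ have bounded overlap. Poincaré's inequality gives
$$|g_{B_j}-g_{B_{j+1}}|^2\le\frac{C}{r_j^{N-2}\gamma(x_{r_j})^2}\int_{T_j}\gamma^2|\nabla g|^2 .$$
Poincaré's inequality on a fixed $\Omega_n$ containing $B_J\cup\operatorname{supp}f$, together with (5), gives $(g_{B_J})^2\le CQ(\varphi)$. Summing the differences and using Cauchy–Schwarz and (5), we get $(g_B)^2\le CR(x,d(x))Q(\varphi)$. Since $\varphi_B\asymp\gamma(x)g_B$, the upper bound follows.

*Lower bound.* If $d(x)\ge c_0r_0/4$, both sides of (6) are comparable to $1$. Otherwise let $\xi$ be a nearest boundary point. Now let $r_j=(c_0/4)^jr_0$, for those $j\ge0$ with $c_0r_j\ge4d(x)$, and put
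$$\chi_j=\min\Big\{1,\frac{2\operatorname{dist}(\cdot,\mathbb R^N\setminus U(\xi,r_j))}{c_0r_j}\Big\},\qquad a_j=\frac{1}{r_j^{N-2}\gamma(\xi_{r_j})^2},\qquad g=\sum_j a_j\chi_j .$$
Each $\chi_j$ equals $1$ on $B$ and on $U(\xi,r_{j+1})$, and vanishes on $\operatorname{supp}f$. The gradients $\nabla\chi_j$ therefore have disjoint supports. By Lemma 2, $\gamma\le C\gamma(\xi_{r_j})$ on $\Omega\cap\operatorname{supp}\nabla\chi_j$.

Hence $Q(\gamma_ng)\le C\sum a_j$, while $(\gamma_ng)_B\to\gamma_B\sum a_j$. Since $\sum a_j\asymp R(x,d(x))$, this proves (6).

**Step 2: interior pairs.** By Harnack's inequality, the values $G(z,z')$ with $z\in B$ and $z'\in\partial(2B)$ are all comparable to one number $m_x$. Since $G\ge G_{4B}$, we have $m_x\ge c\varrho^{2-N}$. The maximum principle gives
$$G(z,\cdot)\asymp G_{2B}(z,\cdot)+m_x\quad\text{on }2B,\qquad z\in B.$$
Averaging yields $E(x)\asymp m_x$. So for $|x-y|\le2\varrho$,
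$$G(x,y)\asymp\int_{|x-y|}^{d(x)}s^{1-N}ds+E(x)\asymp\gamma(x)\gamma(y)R(x,|x-y|).$$

Suppose next that $|x-y|>2\varrho$ and $d(x),d(y)\ge\varepsilon|x-y|$, for a fixed $\varepsilon>0$. Follow a Harnack chain from $y$ towards $x$ until it meets $\partial(2B)$. This gives $G(x,y)\asymp m_x$, and (a) again follows from (6).

**Step 3: arbitrary pairs.** Let $s=\min\{r_0/D,1/(8M)\}\,|x-y|$. Suppose $d(x)<c_0s$, and let $\xi$ be a nearest boundary point. Then $x\in U=U(\xi,s)$ and $|y-\xi|\ge Ms$. Apply Lemma 2 to $G(\cdot,y)$ and $\gamma$, and then Lemma 1(b) in $U\cap\Omega$ in both directions. We obtain
$$\frac{G(x,y)}{\gamma(x)}\asymp\frac{G(\xi_s,y)}{\gamma(\xi_s)} .$$
Here $|\xi_s-x|\le|x-y|/4$, so we may replace $x$ by $\xi_s$ in (a). Doing the same with $y$ reduces (a) to Step 2.

**Step 4: the Martin boundary.** We use the classical comparison argument, as in [An, Ai]. For $y\in\Omega$ put $K(\cdot,y)=G(\cdot,y)/\gamma(y)$, so that $\int fK(\cdot,y)=1$. Let $\mathcal H_\xi$ be the cone of nonnegative solutions $u$ such that $u/\gamma$ is bounded outside each neighbourhood of $\xi$. Call $u$ normalized if $\int fu=1$.

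Let $r\le r_0$. Let each of $u,v$ be either a normalized element of $\mathcal H_\xi$, or a function $K(\cdot,y)$ with $|y-\xi|<r/M$. Lemmas 2 and 1(b) give $u\asymp mv$ on $\Omega\setminus\overline{U(\xi,r)}$, where $m=u(\xi_r)/v(\xi_r)$. Integrating against $f$ gives $m\asymp1$. Thus
$$u\asymp v\quad\text{on }\Omega\setminus\overline B(\xi,r),\tag{7}$$
with constants independent of $r,u,v$.

By Harnack's inequality, $K(\cdot,y)$ has locally uniform subsequential limits as $y\to\xi$. By (7) and Lemma 1(a), these are normalized elements of $\mathcal H_\xi$. Also by (7), any two nonzero $u,v\in\mathcal H_\xi$ are comparable on all of $\Omega$.

Put $m=\inf u/v$. Then $u-mv\in\mathcal H_\xi$. If this function were nonzero, it would dominate a positive multiple of $v$, contradicting the definition of $m$. So $\mathcal H_\xi$ is a single ray.

Consequently $K(\cdot,y)$ extends continuously to $y\in\partial\Omega$, and each $K(\cdot,\xi)$ is minimal. Its estimate follows from (a). If $K(\cdot,\xi)=K(\cdot,\xi')$ with $\xi\ne\xi'$, or if $R(\xi,0+)<\infty$, then $K(\cdot,\xi)\le C\gamma$. This contradicts Lemma 1(b).

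Finally, Martin's theorem [Mu, Theorem 1.10] states that each positive solution is the integral of the Martin kernel against a unique finite measure on the minimal boundary. This gives the representation. ∎

If $F=\{0\}$, then (4) shows that $\mathcal H_0$ consists exactly of the nonnegative solutions vanishing continuously on $\partial\Omega\setminus\{0\}$. So $K(\cdot,0)$ is, up to a factor, the singular kernel of [CV].

## 4. Reduction to an ordinary differential equation

In this section we assume (H) and $\theta(x')=o(|x'|)$.

Let $u$ be a local solution, extended by zero. Write $u(r\sigma)=r^{1-N/2}v(t,\sigma)$ with $r=e^{-t}$. For large $t$, the function $v$ is continuous and locally $H^1$ on the cylinder $\mathbb R\times S^{N-1}$. Where it is positive, it solves the equation associated with
$$\mathcal B(v,\varphi)=\iint\big(\nabla v\cdot\nabla\varphi+(\nu^2-N+1)v\varphi\big)\,d\sigma\,dt .$$
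Testing with $\varphi\min(v/\varepsilon,1)$, $\varphi\ge0$, shows that $v$ is a subsolution. Hence there is a Radon measure $\varpi\ge0$ on the lateral boundary such that
$$\mathcal B(v,\varphi)=-\int\varphi\,d\varpi\tag{8}$$
for compactly supported Lipschitz $\varphi$. Also $\mathcal B(v,\varphi v)=0$ for such $\varphi$, since $v$ has zero trace.

Let $\psi=\sigma_N^+$. Then $\int\psi^2=a$, and for $g\in H^1(S^{N-1})$,
$$\int_{S^{N-1}}\big(\nabla_\sigma\psi\cdot\nabla_\sigma g-(N-1)\psi g\big)=-\int_{\{\sigma_N=0\}}g .\tag{9}$$
Define $X(t)=a^{-1}\int v\psi\,d\sigma>0$. Define measures $q^\pm\ge0$ in the variable $t$ by
$$\int\zeta\,dq^+=\int\frac{\zeta\psi}{aX}\,d\varpi,\qquad dq^-=\frac1{aX}\Big(\int_{\{\sigma_N=0\}}v\Big)dt .$$
Taking $\varphi=\zeta(t)\psi$ in (8) and using (9) gives the exact equation
$$X''=(\nu^2+q)X,\qquad q:=q^+-q^-.\tag{10}$$
So $z=X'/X$ has locally bounded variation. We take it right-continuous. It satisfies
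$$dz=(\nu^2-z^2)\,dt+dq.\tag{11}$$

**Lemma 3.** As $t\to\infty$:

- $v(t,\cdot)/X(t)\to\psi$ uniformly;
- $q^\pm([t,t+1])\to0$;
- $z(t)$ converges to $\nu$ or to $-\nu$.

Moreover, $\int_t^{t+1}\!\int(|\nabla v|^2+v^2)\le CX(t)^2$.

*Proof.* Lemma 2, with $U=B(0,r)$, and Harnack's inequality give $\max_\sigma v(t,\sigma)\asymp X(t)\asymp X(t+s)$ for $|s|\le2$. The energy bound follows from Caccioppoli's inequality.

Let $t_n\to\infty$. By the boundary Hölder estimate, a subsequence of $v(t_n+\cdot,\cdot)/X(t_n)$ converges locally uniformly to some $v_\infty\ge0$. The limit vanishes for $\sigma_N\le0$ and solves the equation for $\sigma_N>0$.

Expand $v_\infty$ in Dirichlet eigenfunctions of the hemisphere, whose eigenvalues are $\lambda_1=N-1<\lambda_2=2N\le\cdots$. The coefficients satisfy $c_j''=(\nu^2+\lambda_j-\lambda_1)c_j$ on $\mathbb R$. The coefficient $X_\infty$ of $\psi$ is positive and equals $1$ at $0$. Hence
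$$X_\infty=ce^{\nu t}+(1-c)e^{-\nu t},\qquad0\le c\le1 .$$
Since $v_\infty\le CX_\infty\le Ce^{\nu|t|}$, all the other coefficients vanish. So $v_\infty=X_\infty\psi$. This proves the first assertion, and the second for $q^-$.

Put $X_n=X(t_n+\cdot)/X(t_n)$. By (10), the positive measures $X_n\,q^+(t_n+\cdot)$ tend to zero as distributions, hence locally in mass. This proves the second assertion for $q^+$. It also shows that $X_n'\to X_\infty'$ locally uniformly.

Therefore $\limsup|z|\le\nu$, which settles the case $\nu=0$. Moreover, translates of $z$ converge along subsequences, locally uniformly, to solutions of $z'=\nu^2-z^2$ with values in $[-\nu,\nu]$.

Suppose $\nu>0$ and $z\not\to-\nu$. Then for some $c\in(-\nu,\nu)$ we have $z\ge c$ at arbitrarily large times. Let $c'\in(c,\nu)$. By the limiting equation there is $S>0$ such that, for all large $t$, $z(t)\ge c$ implies $z\ge c'$ on $[t+S,t+2S]$. Iteration gives $\liminf z\ge c'$. Hence $z\to\nu$. ∎

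Let $X_\gamma$ and $X_K$ correspond to $\gamma$ and $K(\cdot,0)$. Theorem 1(b) gives, for a fixed large $T$,
$$X_K(t)\asymp X_\gamma(t)\Big(1+\int_T^tX_\gamma^{-2}\Big),\qquad\int_T^\infty X_\gamma^{-2}=\infty .\tag{12}$$
In particular $X_K\ge c/X_\gamma$. With Lemma 3 this yields
$$X_\gamma'/X_\gamma\to-\nu,\qquad X_K'/X_K\to\nu .\tag{13}$$

The next lemma is the main estimate. It compares the unknown measures $q^\pm$ with the geometric quantities $b^\pm$.

Fix $\delta_0>0$ with $(\nu+\delta_0)^2\le\nu^2+1$, and fix any large $T$. A *weight* is a positive, integrable, locally Lipschitz function $\rho$ on $[T,\infty)$ with $|\rho'|\le\delta_0\rho$. Put
$$P^\pm=\int_{(T,\infty)}\rho\,dq^\pm,\qquad B^\pm=\int_T^\infty\rho\,b^\pm dt,\qquad B=B^++B^-+\rho(T).$$

**Lemma 4.** The following hold with constants independent of the weight.

(a) $P^\pm\le C\sqrt{B^\pm B}+C\rho(T)$ and $B\le C(P^++P^-+\rho(T))$.

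(b) If $\nabla\theta(x')\to0$ as $x'\to0$, then $|P^\pm-B^\pm|\le\varepsilon B+C_\varepsilon\rho(T)$ for every $\varepsilon>0$.

*Proof.* Put
$$w=v-X\psi,\qquad\eta=\sqrt\rho/X,\qquad W=\iint_{t>T}\eta^2(|\nabla w|^2+w^2).$$
By Lemma 3, a slab $[t,t+1]$ contributes $O(\rho(t))$ to each integral below. So all the integrals converge, and test functions need not be cut off at infinity. Discarding a fixed bounded range of $t$, or cutting off a test function there, costs $O(\rho(T))$. At this cost we may assume that $t$ exceeds any threshold independent of $\rho$.

*Step 1: an energy identity.* On each sphere $w$ is orthogonal to $\psi$, and $w=v$ on the equator. By (8) and (9), up to $O(\rho(T))$,
$$\mathcal B(v,\eta^2w)=-\mathcal B(v,\eta^2X\psi)=aP^+,\qquad\mathcal B(X\psi,\eta^2w)=-aP^- .$$
Hence $\mathcal B(w,\eta^2w)=a(P^++P^-)+O(\rho(T))$.

For large $t$ we have
$$\int|\nabla_\sigma w|^2d\sigma\ge(N+1)\int w^2d\sigma .$$
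Indeed, otherwise Rellich's theorem would produce a nonzero function in $H^1_0$ of the hemisphere, orthogonal to $\psi$, with Rayleigh quotient at most $N+1<2N$.

By Lemma 3, $\eta'^2\le(\nu^2+1)\eta^2$ for large $t$. The integrand of $\mathcal B(w,\eta^2w)$ is therefore
$$|\nabla(\eta w)|^2+\big((\nu^2-N+1)\eta^2-\eta'^2\big)w^2\ \ge\ |\nabla(\eta w)|^2-N\eta^2w^2 .$$
Its integral over a sphere is at least $(N+1)^{-1}\int|\nabla(\eta w)|^2d\sigma$. It follows that
$$W\le C(P^++P^-+\rho(T)).\tag{14}$$

*Step 2: coordinates.* Write $\sigma=(\omega\cos s,\sin s)$, so that $d\sigma=\cos^{N-2}s\,ds\,d\omega$. Let $\Lambda>0$ be a Lipschitz constant of $\theta$ in some neighbourhood of $0$. The domain is given by
$$\sin s-e^t\theta(e^{-t}\omega\cos s)>0 .$$
The second term tends to zero uniformly as $t\to\infty$. For small $|s|$, the left side has $s$-derivative at least $1/2$ and is $C\Lambda$-Lipschitz in $(t,\omega)$.

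So for large $t$ the domain is $\{s>\vartheta(t,\omega)\}$, where $\vartheta\to0$ and $|\vartheta|+|\nabla\vartheta|\le C\Lambda$. Since $|\sin\vartheta-e^t\theta(e^{-t}\omega)|\le\Lambda(1-\cos\vartheta)$, we have
$$\int\vartheta^\pm d\omega=(1+o(1))\,a\,b^\pm(t).\tag{15}$$

*Step 3: two test functions.* Fix $\kappa\ge1$ and $\varepsilon>0$. Define
$$\chi_+=\Big(\min\Big\{s,\ \vartheta^+-\frac{s-\vartheta^+}\kappa\Big\}\Big)^+,\qquad\chi_-=\Big(\min\Big\{s+\vartheta^-,\ \vartheta^--\frac s\kappa\Big\}\Big)^+,$$
and $\varphi_\pm=\rho\chi_\pm/X$. Along each meridian, $\chi_\pm$ rises with slope $1$ to height $\vartheta^\pm$. It then falls with slope $-1/\kappa$, inside $\{s\ge0\}$.

On the boundary $s=\vartheta$ we have $\chi_+=\vartheta^+=(1+o(1))\psi$ and $\chi_-=0$. So (8) gives, up to $O(\rho(T))$,
$$\mathcal B(v,\varphi_+)=-(1+o(1))aP^+,\qquad\mathcal B(v,\varphi_-)=0 .\tag{16}$$
Here and below, $o(1)$ can be made arbitrarily small by raising the threshold for $t$.

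We now compute $\mathcal B(v,\varphi_\pm)$ directly, using $v=X\psi+w$. By (15), $\iint_{\{\chi_\pm>0\}}\rho\le C\kappa B^\pm$. On this set $\psi=o(1)$ and $|\varphi_\pm|+|\nabla_{t,\omega}\varphi_\pm|\le C\Lambda\rho/X$. Cauchy–Schwarz gives the following contributions.

- All terms other than $\partial_sv\,\partial_s\varphi_\pm$ contribute $O(\Lambda\sqrt{\kappa B^\pm W})+o(1)B^\pm$.
- On the falling part, $\partial_sv=X\cos s+\partial_sw$. There $\partial_sv\,\partial_s\varphi_\pm$ contributes $-(1+o(1))aB^\pm+O(\sqrt{B^\pm W/\kappa})$.
- On the rising part of $\chi_+$, we have $v=0$, and there is no contribution.
- On the rising part of $\chi_-$, we have $v=w$ and $\int_{-\vartheta^-}^0\partial_sv\,ds=v|_{s=0}$. The contribution is $aP^-+o(1)\sqrt{B^-W}$.

The last identity also gives
$$P^-\le C\sqrt{B^-W}+C\rho(T).\tag{17}$$
Comparing these contributions with (16), we obtain
$$|P^\pm-B^\pm|\le\varepsilon B^\pm+C(\Lambda\kappa^{1/2}+\kappa^{-1/2})\sqrt{B^\pm W}+C'\rho(T).\tag{18}$$
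Only $C'$ depends on $\varepsilon,\kappa,\Lambda$.

*Step 4: conclusion.* Take $\kappa=1$ and $\varepsilon=1/2$. By (14) and (18), $W\le C(B+\sqrt{BW})$, so $W\le CB$. Then (18) gives the first inequality of (a).

On $\{0<s<\vartheta^+\}$ we have $\partial_sw=-X\cos s$. Hence $B^+\le C(W+\rho(T))$. By (17) and (18), $B^-\le C\sqrt{B^-W}+C\rho(T)$, so also $B^-\le C(W+\rho(T))$. With (14), this proves the second inequality of (a).

In case (b) we may take $\Lambda=1/\kappa$ with $\kappa$ arbitrarily large. The claim follows from (18) and $W\le CB$. ∎

## 5. Proofs of Theorems 3 and 4

Put $\ell_*(t)=\ell(e^{-t})$. In polar coordinates, $I^\pm<\infty$ if and only if $\int^\infty\ell_*b^\pm dt<\infty$.

### Theorem 3: sufficiency

If $|\theta(x')|\ge\varepsilon|x'|$, then $|\theta|\ge\varepsilon|x'|/2$ on a ball about $x'$ of radius comparable to $\varepsilon|x'|$. So $I^++I^-<\infty$ forces $\theta=o(|x'|)$, and Section 4 applies to every local solution.

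For large $T$ and small $\delta>0$, the function $\rho=\ell_*e^{-\delta t}$ is a weight. Apply Lemma 4(a) and let $\delta\to0$. This gives $\int^\infty\ell_*\,d(q^++q^-)<\infty$.

Put $k_\nu(s)=\int_0^se^{-2\nu p}dp$. For large $T_1$, the map
$$y\mapsto1+\int_{(t,\infty)}k_\nu(s-t)\,y(s)\,dq(s)$$
is a contraction on bounded continuous functions on $[T_1,\infty)$. Its fixed point $y$ tends to $1$, and $Z=e^{-\nu t}y$ solves (10).

The Wronskian of $X$ and $Z$ is constant, so $X=Z\,(C_1+C_2\int_{T_1}^tZ^{-2})$. Hence either $X\sim ce^{\nu t}\ell_*(t)$ or $X\sim ce^{-\nu t}$, with $c>0$.

By (12), $X_K/X_\gamma\to\infty$. So $X_K$ is of the first kind and $X_\gamma$ of the second. Lemma 3 gives the stated asymptotics.

### Theorem 3: necessity

Assume (3). Letting $x$ approach the boundary gives $\theta^+=o(|x'|)$. Suppose $\theta(x_n')\le-\varepsilon|x_n'|$ along a sequence of nonzero points $x_n'\to0$. Then Harnack's inequality gives $K((x_n',0),0)\asymp K(|x_n'|e_N,0)$, contradicting (3). So $\theta=o(|x'|)$, and $X=X_K\asymp e^{\nu t}\ell_*$.

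By (13), for large $T$ and small $\delta>0$,
$$\rho=Xe^{-(\nu+\delta)t}\asymp\ell_*e^{-\delta t}$$
is a weight. Using (10) and integrating by parts twice,
$$P^+-P^-=\int_T^\infty e^{-(\nu+\delta)t}(X''-\nu^2X)=O(1)+(2\nu\delta+\delta^2)\int_T^\infty\rho\,dt .$$
This stays bounded as $\delta\to0$, because $\int\rho=O(\delta^{-1})$ if $\nu>0$ and $\int\rho=O(\delta^{-2})$ if $\nu=0$.

By hypothesis, one of $B^\pm$ stays bounded. By Lemma 4(a), the corresponding $P^\pm$ is $O(\sqrt B)$. Hence both are $O(\sqrt B)$. The second inequality of Lemma 4(a) now gives $B\le C\sqrt B$. So $B$ stays bounded, and monotone convergence yields $I^++I^-<\infty$. ∎

### Theorem 4

The stated form of $K(\cdot,0)$ and $\gamma$ follows from Lemma 3.

(a) Put $J(t)=\int_T^t(b^++b^-)$. Apply Lemma 4(b) with $\rho(s)=\min\{1,e^{-\delta_0(s-t)}\}$. The range $s>t$ contributes $O(1)$, by Lemma 3 and the boundedness of $b^\pm$. So
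$$q^\pm((T,t])=\int_T^tb^\pm+o(J)+O(1).$$

Let $z_*=\pm\nu$ be the limit in (13), and put $y=z-z_*$, so $y\to0$. By (11), $dy=-(2z_*+y)y\,dt+dq$. The chain rule for functions of bounded variation gives
$$d|y|=-(2z_*+y)|y|\,dt+d\tilde q,\qquad|\tilde q|\le q^++q^- .$$
Since $z_*\ne0$, it follows that $\int_T^t|y|\le C(1+J)$. Hence $\int_T^ty^2=o(J)+O(1)$, and
$$2z_*\int_T^ty=q((T,t])+o(J)+O(1).$$
As $\log X=z_*t+\int_T^ty+O(1)$, this proves (a).

(b) Lemma 4(a), with $\rho(s)=e^{-\delta_0|s-t|}$, gives $\int e^{-\delta_0|s-t|}dq^\pm(s)=O(t^{-2})$.

Now apply Lemma 4(b) with $\rho(s)=\min\{1,e^{\delta_0(s-t)}\}e^{-\delta s}$, and let $\delta\to0$. By the previous bound, the range $s\le t$ contributes $O(t^{-2})$. We obtain
$$q((t,\infty))=\frac{k+o(1)}t .$$

Since $z\to0$, (11) shows that $z^2$ is integrable and that $z(t)=\int_t^\infty z^2-q((t,\infty))$. Put $y=t\int_t^\infty z^2\ge0$. Then
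$$tz=y-k+o(1),\qquad\frac{dy}{d\log t}=y-(y-k+o(1))^2 .$$
The right side of the second equation is negative for large $y$, so $y$ is bounded. A level $c$ with $c\ne(c-k)^2$ can eventually be crossed in only one direction. Therefore $y$ converges, and its limit must solve $y=(y-k)^2$.

Thus $tz\to m$, where $m^2-m=k$. So $k\ge-1/4$ and $X=t^{m+o(1)}$. By (12), the exponent of $X_\gamma$ satisfies $m\le1/2$, and then $X_K=t^{1-m+o(1)}$. ∎

## 6. Proof of Theorem 2

(a) We have $\zeta(y)/\gamma(y)=\int K(x,y)g(x)\,dx$. By Step 4 of Section 3, this extends continuously to $\overline\Omega$. In particular $G|g|\le C\gamma$, so $G\tau\in L^1_{loc}$.

Since $L\zeta=g$, identity (2) follows from Fubini's theorem. The difference of two solutions of (2) annihilates every $g$, which proves uniqueness.

(b) We first show that, for $y\in\overline\Omega$ and $0<r\le2D$,
$$\int_{\Omega\cap B(y,r)}\gamma^2d^{-\beta}\le Cr^{N-\beta}\gamma(y_r)^2.\tag{19}$$

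Fix a small $\varepsilon$, and suppose first that $r\le\varepsilon|y|$. If $d(y)\ge2r$, then (19) follows from Harnack's inequality. Otherwise (4) gives $\gamma\le C\gamma(y_r)$ on $\Omega\cap B(y,2r)$.

Apply Hardy's inequality $\int\varphi^2d^{-2}\le C\int|\nabla\varphi|^2$, valid on $H^1_0$ of a Lipschitz domain, to a cutoff of $\gamma$. With Caccioppoli's inequality this gives
$$\int_{\Omega\cap B(y,r)}\gamma^2d^{-2}\le Cr^{N-2}\gamma(y_r)^2 .$$
This implies (19), since $d\le3r$ there.

If $r>\varepsilon|y|$, then $B(y,r)\subset B(0,Cr)$, so it suffices to treat $y=0$. By the first case we may also assume that $r=e^{-t}$ is small. Cover each annulus $\Omega\cap\{e^{-j-1}r\le|x|\le e^{-j}r\}$ by boundedly many balls of the first kind. The left side of (19) is then at most
$$C\sum_{j\ge0}(e^{-j}r)^{2-\beta}X_\gamma(t+j)^2\le Cr^{2-\beta}X_\gamma(t)^2,$$
by (13) and $\beta<2$. Since $X_\gamma(t)^2\asymp r^{N-2}\gamma(re_N)^2$, this proves (19).

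By Theorem 1(a), Fubini's theorem and (19),
$$\frac{G[\gamma d^{-\beta}](y)}{\gamma(y)}\le C\int_0^{2D}\frac{\int_{\Omega\cap B(y,r)}\gamma^2d^{-\beta}}{r^{N-1}\gamma(y_r)^2}\,dr\le C\int_0^{2D}r^{1-\beta}dr<\infty .$$
Fatou's lemma then gives $\int K(x,\xi)\gamma d^{-\beta}dx\le C$ for all $\xi\in\partial\Omega$. These two bounds give the estimate for $u$.

Finally, let $|g|\le C\gamma d^{-\beta}$, and choose $\beta'\in(\beta,2)$. The bound just proved, applied with $\beta'$, gives
$$|G[g1_{\{d<\delta\}}]|\le C\delta^{\beta'-\beta}\gamma .$$
So $G[g1_{\{d\ge\delta\}}]/\gamma\to Gg/\gamma$ uniformly as $\delta\to0$. Both the continuity and the identity (2) pass to the limit. ∎
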